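\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\al{\alpha}
\newcommand\ka{\kappa}
\newcommand\oo{\omega}
\newcommand\OO{\Omega}
\newcommand\vp{\varphi}
\newcommand\we{\wedge}

\begin{document}

\title{\bf Failure of Yau's estimates in four-dimensional geometry:
horocyclic hypersurfaces, almost complex structures
and the Calabi--Yau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the a priori estimates for the complex Monge--Amp\`ere equation,
in the form in which they hold on K\"ahler surfaces, are false for the
Calabi--Yau equation on almost K\"ahler four-manifolds. They fail already on
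the standard symplectic torus. First we find hypersurfaces whose
characteristics are horocycles. Then we construct near such a hypersurface an
almost complex structure for which the equation reduces to an ordinary one.
Its solutions blow up in a fixed cohomology class while their volume forms
converge smoothly to a form with a double zero along the hypersurface. The
limit equation has no bounded solution, and the almost K\"ahler potentials are
unbounded in $L^1$.
\end{abstract}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

On a four-manifold, almost complex structures and elliptic Monge--Amp\`ere
equations are both described by 2-forms. Kruglikov \cite{Kr} used this to
classify them locally by means of the Nijenhuis tensor and the distribution
formed by its images. Here we study a global effect of this tensor on a
Monge--Amp\`ere equation posed on the four-manifold itself.

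Let $(X,\OO)$ be a closed connected symplectic four-manifold, $J$ a compatible
almost complex structure, and $\sigma=e^F\OO^2$ a volume form with
$\int\sigma=\int\OO^2$. The {\it Calabi--Yau equation\/} asks for a closed
$J$-compatible form $\oo$ with
\[
\oo^2=\sigma,\qquad [\oo]=[\OO]. \tag{CY}
\]
Put $d^cf=-df\circ J$. The {\it almost K\"ahler potential\/} of $\oo$
(\cite{W}, \cite{TWY}) is the function $\vp$ defined by
\[
dd^c\vp\we\oo=(\oo-\OO)\we\oo,\qquad \sup\vp=0. \tag{P}
\]
For integrable $J$ we have $\oo=\OO+dd^c\vp$, and (CY) is the complex
Monge--Amp\`ere equation. In that case the following estimates are known.
\begin{enumerate}
\item[(K1)] For some $a>0$ the integral $\int e^{-a\vp}\OO^2$ is bounded
independently of $\sigma$ (\cite{Ti}).
\item[(K2)] $\sup|\vp|\le C$ and $\sup|\oo|\le C(1+\|F\|_{C^2})$, where $C$
depends on $\sigma$ only through an upper bound for $F$ (\cite{Y}).
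\item[(K3)] $\sup|\oo|$ is bounded in terms of $\|\sigma\|_{C^2}$. Hence every
smooth $\sigma\ge0$ of the right total volume admits a bounded solution
(\cite{B}).
\end{enumerate}

Donaldson \cite{D} proposed to extend Yau's theory to nonintegrable $J$ in
dimension four. He conjectured that solutions of (CY) satisfy $C^\infty$ bounds
in terms of $\OO$, $J$ and $\sigma$, even if $\OO$ only tames $J$. Weinkove
\cite{W} reduced the compatible case to a bound for the potential, and obtained
the estimates when the Nijenhuis tensor is small. Tosatti, Weinkove and Yau
\cite{TWY} proved them under a curvature condition. They also showed that the
conjecture would follow from the analog of (K1). Invariant cases were treated
starting with \cite{TW}. The scalar Monge--Amp\`ere equation on almost complex
manifolds was solved in \cite{CTW}, but it does not produce closed forms.
Donaldson's question on tamed and compatible structures, which was one of his
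motivations, has recently been answered by another method \cite{OA}.

We prove that {\it each of {\rm (K1), (K2), (K3)} is false for a suitable
compatible $J$ on the standard symplectic torus $T^4$}. In particular, the
conjecture cannot be reached through (K1). We do not settle the conjecture
itself. Our volume forms are positive and converge in $C^\infty$, but their
limit vanishes on a hypersurface, and the conjecture allows the constants to
depend on $\inf F$.

The paper is arranged as follows.

In chapter~1 we introduce horocyclic hypersurfaces and find them on $T^4$ and
on the K3 surface. The model is the energy level of the magnetic flow on a
hyperbolic surface which carries the horocycle flow (see \cite{Gi}). The
invariant forms we use are those behind the domains with disconnected convex
boundary of McDuff \cite{M} and Mitsumatsu \cite{Mi}.

In chapter~2 we construct an almost complex structure for which the
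hypersurface is Levi-flat, and we describe a family of closed $J$-invariant
forms by a single function. Near the hypersurface the image of the Nijenhuis
tensor is a distribution of general position in the sense of \cite{Kr}.

In section~3.1 we solve the reduced Monge--Amp\`ere equation. In section~3.2
we state and prove the main theorem.

\chapter{Horocyclic hypersurfaces in symplectic four-manifolds}

Let $Y$ be a closed three-manifold with a coframe $\al_0,\al_+,\al_-$ such that
\begin{equation}\label{str}
d\al_0=\al_+\we\al_-,\qquad d\al_+=\al_0\we\al_+,\qquad d\al_-=-\al_0\we\al_- .
\end{equation}
We denote the dual frame by $E_0,E_+,E_-$ and put $\mu=\al_0\we\al_+\we\al_-$.
The equations are preserved by the substitution
$\al_\pm\mapsto c^{\pm1}\al_\pm$ with a constant $c>0$.

The basic example is the unit tangent bundle $\pi:Y\to\Sigma$ of a closed
oriented hyperbolic surface. Its tautological forms $\theta_1,\theta_2$ and its
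connection form $\phi$ satisfy
\[
d\theta_1=\phi\we\theta_2,\qquad d\theta_2=-\phi\we\theta_1,\qquad
d\phi=\theta_1\we\theta_2=\pi^*{\rm area}.
\]
Hence $\al_0=\theta_1$ and $\al_\pm=(\theta_2\pm\phi)/\sqrt2$ satisfy \eqref{str}.

For functions $y(t),p(t)$ consider the following exact form on $Y\times\R$:
\begin{equation}\label{form}
\oo[y,p]=d(y\al_++p\al_-)
=dt\we(y'\al_++p'\al_-)+y\,\al_0\we\al_++p\,\al_-\we\al_0 .
\end{equation}
Since $\al_+\we\al_-\we\al_0=\al_-\we\al_0\we\al_+=\mu$, we have
\begin{equation}\label{prod}
\oo[y,p]\we\oo[\tilde y,\tilde p]=(y\tilde p+\tilde yp)'\,dt\we\mu .
\end{equation}
In particular $\oo[y,p]$ is symplectic wherever $(yp)'\ne0$.

\begin{dfn}
A closed embedded hypersurface $Y$ of a symplectic four-manifold $(X,\OO)$ is
{\it horocyclic\/} if $\OO|_Y=d\al_-$ for some coframe on $Y$ satisfying
\eqref{str}.
\end{dfn}

This property is kept when $\OO$ is multiplied by a positive constant, and it
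lifts to finite coverings of $X$.

\begin{prop}\label{neck}
Let $Y\subset(X,\OO)$ be horocyclic. Let $y,p$ be smooth functions on $[-3,3]$
with $p>0$, $(yp)'>0$ and $y(0)=0$. Then for small $\varepsilon>0$ there is an
embedding $Y\times(-3,3)\to X$ which maps $Y\times\{0\}$ onto $Y$ and pulls
$\OO$ back to $\varepsilon\,\oo[y,p]$.
\end{prop}

\begin{proof}
The form $d(v\al_++\al_-)$ on $Y\times\R(v)$ is symplectic, and it restricts to
$d\al_-$ on $\{v=0\}$. A neighborhood of a closed hypersurface in a symplectic
manifold is determined up to symplectomorphism by the restriction of the form
to the hypersurface (\cite{Go}). So we may identify a neighborhood of $Y$ in
$X$ with a domain $\{|v|<\delta\}$ of this model.

Let $g_r$ be the flow of $E_0$. By \eqref{str} we have
$g_r^*\al_\pm=e^{\pm r}\al_\pm$. Consider the embedding
\[
\Psi(x,t)=\bigl(g_{-\log(\varepsilon p(t))}(x),\ \varepsilon^2y(t)p(t)\bigr).
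\]
For small $\varepsilon$ its image lies in $\{|v|<\delta\}$. Since
$\al_\pm(E_0)=0$, we get $\Psi^*\al_\pm=(\varepsilon p)^{\mp1}\al_\pm$. Therefore
$\Psi^*(v\al_++\al_-)=\varepsilon(y\al_++p\al_-)$.
\end{proof}

\begin{prop}\label{exist}
Let $\Sigma$ be a closed connected orientable embedded Lagrangian surface of
genus at least $2$ in a closed symplectic four-manifold $(X,\OO_0)$. Let
$b\in H^2(X;\R)$ be nonzero on $\Sigma$. Then $b$ has a representative $\beta$
such that $(X,\OO_0+\varepsilon\beta)$ contains a horocyclic hypersurface for
every small $\varepsilon>0$.
\end{prop}

\begin{proof}
Orient $\Sigma$ so that $b$ is negative on it, and choose a hyperbolic metric.
By Weinstein's theorem (\cite{MS}) a neighborhood of $\Sigma$ is
symplectomorphic to a neighborhood of the zero section of $T^*\Sigma$. We can
choose $\beta$ equal to $-c\,\pi^*{\rm area}$ near $\Sigma$, with a constant
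$c>0$.

Let $Y$ be the unit tangent bundle of $\Sigma$. Identify the complement of the
zero section with $Y\times(0,\infty)$ by sending $(x,r)$ to $r$ times the
covector dual to the vector $x$ turned by a right angle. The Liouville form
becomes $r\theta_2$. So for small $r$
\[
\OO_0+\varepsilon\beta=d(r\theta_2-\varepsilon c\,\phi).
\]
On the level $r=\varepsilon c$ this form restricts to
$\sqrt2\,\varepsilon c\,d\al_-$. It remains to rescale $\al_\pm$.
\end{proof}

For example, a smooth hyperplane section of a projective K3 surface has genus
at least $2$ and is Lagrangian for the real part $\OO_0$ of a holomorphic
2-form. So the proposition applies there.

\begin{prop}\label{torus}
The torus $T^4=\R^4/\mathbb Z^4$ with the standard symplectic form contains a
horocyclic hypersurface.
\end{prop}

\begin{proof}
Consider the abelian surface $A=\C^2/\mathbb Z[i]^2$, the form
$\OO_0={\rm Re}\,(dz\we dw)$ and the standard K\"ahler form $b$. A smooth
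hyperplane section $\Sigma\subset A$ is Lagrangian for $\OO_0$. It has genus at
least $2$ by adjunction, and $\int_\Sigma b\ne0$. Apply
proposition~\ref{exist} with a small rational $\varepsilon$.

The segment from $\OO_0+\varepsilon\beta$ to $\OO_0+\varepsilon b$ consists of
cohomologous symplectic forms. By Moser's theorem (\cite{MS}),
$(A,\OO_0+\varepsilon b)$ also contains a horocyclic hypersurface. The form
$\OO_0+\varepsilon b$ has constant rational coefficients, so it has a rational
symplectic basis. Clearing the denominators, we obtain a finite covering
$T^4\to A$ which pulls it back to a positive multiple of the standard form.
\end{proof}

\chapter{Almost complex geometry near a horocyclic hypersurface}

Fix a number $\ka\ge3$. On $Y\times\R$ take the coframe
\[
e^1=\al_-,\qquad e^2=\al_0,\qquad e^3=dt+\ka t\,\al_0,\qquad e^4=\al_+ .
\]
We write $e^{ij}=e^i\we e^j$. Note that $e^{12}\we e^{34}=dt\we\mu$.

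\begin{dfn}
Let $J_\ka$ be the almost complex structure for which $e^1+ie^2$ and $e^3+ie^4$
are forms of type $(1,0)$.
\end{dfn}

From $dt=e^3-\ka te^2$ we find
\begin{equation}\label{dc}
d^ct=\al_++\ka t\,\al_- .
\end{equation}
Thus the complex tangencies of $Y\times\{0\}$ form the integrable distribution
${\rm Ker}\,\al_+$, i.e.\ this hypersurface is Levi-flat.

\begin{prop}\label{inv}
The form $\oo[y,p]$ is $J_\ka$-invariant iff
\begin{equation}\label{lin}
p'=\ka ty'-y .
\end{equation}
This holds iff for some function $q(t)$
\begin{equation}\label{pot}
y=q',\qquad p=\ka tq'-(\ka+1)q .
\end{equation}
An invariant form $\oo[y,p]$ is compatible with $J_\ka$ iff $y'>0$ and
$(yp)'>0$.
\end{prop}

\begin{proof}
Substituting $dt=e^3-\ka te^2$ in \eqref{form} we get
\begin{equation}\label{coef}
\oo[y,p]=(p+\ka tp')\,e^{12}+y'\,e^{34}-p'\,e^{13}+(y-\ka ty')\,e^{24}.
\end{equation}
The invariant 2-forms are spanned by $e^{12}$, $e^{34}$, $e^{13}+e^{24}$ and
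$e^{14}-e^{23}$. This gives \eqref{lin}.

Differentiation shows that \eqref{pot} implies \eqref{lin}. Conversely, if
\eqref{lin} holds, then $q=(\ka ty-p)/(\ka+1)$ satisfies \eqref{pot}.

A Hermitian $2\times2$ matrix is positive iff its determinant and one of its
diagonal entries are positive. So the last statement follows from \eqref{coef}
and \eqref{prod}.
\end{proof}

We also need the Laplace operator of these forms. For a function $f$ on
$Y\times I$, where $I$ is an open interval, let $\bar f(t)$ be its mean value
over $Y\times\{t\}$ with respect to $\mu$.

\begin{prop}\label{lap}
Let $\oo=\oo[y,p]$ be $J_\ka$-invariant on $Y\times I$. If
$dd^cf\we\oo=h(t)\,dt\we\mu$, then
\[
\bigl((p+\ka ty)\,\bar f'\bigr)'=h .
\]
\end{prop}

\begin{proof}
Take $\psi\in C_0^\infty(I)$. By \eqref{dc} we have
$dd^c\psi=\oo[\psi',\ka t\psi']$. Hence \eqref{prod} gives
\[
dd^c\psi\we\oo=\bigl((p+\ka ty)\psi'\bigr)'\,dt\we\mu .
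\]
The form $\oo$ is closed, and $d\psi\we d^cf\we\oo=df\we d^c\psi\we\oo$ because
it is invariant. So $\int\psi\,dd^cf\we\oo=\int f\,dd^c\psi\we\oo$ by Stokes'
theorem. This reads
\[
\int_I\psi h\,dt=\int_I\bar f\,\bigl((p+\ka ty)\psi'\bigr)'\,dt ,
\]
which is the required equation in weak form.
\end{proof}

\begin{rk}
Put $\zeta_1=e^1+ie^2$, $\zeta_2=e^3+ie^4$ and $n=\ka+1+\ka t$. By \eqref{str},
\[
(d\zeta_1)^{0,2}=\tfrac14\,\bar\zeta_1\we\bar\zeta_2,\qquad
(d\zeta_2)^{0,2}=-\tfrac{in}4\,\bar\zeta_1\we\bar\zeta_2 .
\]
So the Nijenhuis tensor of $J_\ka$ has no zeros, and its image is
\[
\Pi={\rm Ker}\,(\zeta_2+in\zeta_1)
=\langle\,E_0+(\ka+1)\partial_t,\ E_--nE_+\,\rangle .
\]
The commutator of these two fields is $E_-+(n-\ka(\ka+1))E_+$, and
$[E_+,E_-]=-E_0$. Hence near $t=0$ the derived distributions of $\Pi$ have
ranks $3$ and $4$. This is the case of general position in \cite{Kr}.
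\end{rk}

\chapter{The Calabi--Yau equation}

\section{The reduced Monge--Amp\`ere equation}

Fix a smooth even function $s(t)$ which is nondecreasing for $t\ge0$ and
satisfies
\[
0<s(t)\le t^2\quad\text{for }t\ne0 .
\]
The two cases of interest are $s=t^2$ and $s=e^{-1/t^2}$. For $0\le\eta\le1/4$
put
\[
V(t)=\int_0^t\bigl(s(\tau)+\eta\bigr)\,d\tau .
\]
This function is odd, and $0<V/t\le V'\le t^2+\eta$ for $t>0$.

By \eqref{prod} and proposition~\ref{inv}, the form $\oo[y,p]$ is
$J_\ka$-invariant and has square $2(s+\eta)\,dt\we\mu$ as soon as $yp=V$ and
\eqref{lin} holds. For $t>0$ and $y>0$ we substitute $p=V/y$ in \eqref{lin} and
obtain the equivalent equation
\begin{equation}\label{ode}
\frac{ty'}{y}=R(t,y),\qquad R=\frac{y^2+V'}{\ka y^2+V/t}.
\end{equation}

\begin{lem}\label{bounds}
The solution $y=y_\eta$ of \eqref{ode} with $y(1)=1$ exists for all $t>0$. It
satisfies $y>0$ and $y'>0$, and it is smooth in
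$(t,\eta)\in(0,\infty)\times[0,1/4]$. For $0<t\le1$ we have
\begin{equation}\label{est}
\tfrac12\,t^{2/\ka}-\eta\ \le\ y^2\ \le\ t^{2/\ka},
\qquad y'\ge\frac{y}{\ka t}.
\end{equation}
\end{lem}

\begin{proof}
Since $V/t\le V'$, we have $1/\ka\le R\le tV'/V$. The upper bound does not
involve $y$, so $\log y$ cannot escape to infinity at a point $t>0$. This gives
existence, positivity and smooth dependence on $\eta$. The lower bound gives
$y'\ge y/(\ka t)$, and hence $y\le t^{1/\ka}$ for $t\le1$.

We also have $R\le1/\ka+V'/(\ka y^2)$. So the function $z=y^2t^{-2/\ka}$
satisfies
\[
z'=\frac{2z}{t}\Bigl(R-\frac1\ka\Bigr)\le\frac2\ka\,(t^2+\eta)\,t^{-1-2/\ka}.
\]
Integrating from $t$ to $1$ we get
\[
1-z(t)\le\frac1{\ka-1}+\eta\,t^{-2/\ka}.
\]
As $\ka\ge3$, this is the remaining inequality.
\end{proof}

Put $p_\eta=V/y_\eta$. Extend $y_\eta$ to $t<0$ as an odd function, and
$p_\eta$ as an even one. Then $y_\eta p_\eta=V$ and \eqref{lin} hold for all
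$t\ne0$.

\begin{lem}\label{smooth}
If $\eta>0$, then $y_\eta$ and $p_\eta$ extend smoothly to $t=0$, with
$y_\eta'(0)>0$ and $p_\eta(0)>0$.
\end{lem}

\begin{proof}
The function $W=V/t$ is smooth and even, $W\ge\eta$, and $V'-W=tW'$. In terms
of $v=y/t$ equation \eqref{ode} becomes
\begin{equation}\label{odev}
\frac{v'}{v}=\frac{(1-\ka)\,tv^2+W'}{\ka t^2v^2+W}.
\end{equation}
By \eqref{est} we have $tv^2=y^2/t\le t^{2/\ka-1}$. So along our solution the
right side is integrable on $(0,1]$, and $v$ has a finite positive limit $v_0$
at $t=0$.

The right side of \eqref{odev} is smooth in $(t,v)$ near $(0,v_0)$ and is odd
in $t$. Hence the solution with $v(0)=v_0$ is smooth and even, and by
uniqueness it coincides with $y/t$. Thus $y=tv$ and $p=W/v$ are as required.
\end{proof}

For $\eta>0$ put $t_\eta=(4\eta)^{\ka/2}\le1$. It follows from \eqref{est} that
\begin{equation}\label{outer}
y_\eta(t)^2\ge\tfrac14\,t^{2/\ka}\ge\eta\qquad\text{for }t_\eta\le t\le1 .
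\end{equation}

\section{Blow-up of solutions on a closed manifold}

Let $\sigma\ge0$. By an {\it integrable solution\/} of (CY) we mean a
$J$-invariant semipositive 2-form $\oo$ with $L^1$ coefficients which is closed
as a current, lies in the class $[\OO]$, and satisfies $\oo^2=\sigma$ almost
everywhere. Norms are taken with respect to a fixed metric. The letters $c,C$
denote positive constants independent of $\eta$.

\begin{thm}
Let $(X,\OO)$ be a closed connected symplectic four-manifold with a horocyclic
hypersurface $Y$, for instance the standard torus $T^4$. Let $\ka\ge3$, and let
$s$ be as in section~{\rm3.1}. Then there are a smooth $\OO$-compatible almost
complex structure $J$ and a family of $4$-forms $\sigma_\eta$, smooth on
$X\times[0,\eta_*]$ and with $\int\sigma_\eta=\int\OO^2$, which have the
following properties.
\begin{enumerate}
\item
$\sigma_\eta\ge c\,\eta\,\OO^2$, and $\sigma_0>0$ outside $Y$. Near $Y$ the form
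$\sigma_\eta$ is $s(t)+\eta$ times a fixed volume form, where $t$ is a defining
function of $Y$.
\item
For $\eta>0$ equation {\rm(CY)} with $\sigma=\sigma_\eta$ has a unique solution
$\oo_\eta$. It is smooth, and
\[
\sup|\oo_\eta|\ge c\,\eta^{-(\ka-1)/2}.
\]
\item
The almost K\"ahler potential $\vp_\eta$ of $\oo_\eta$ satisfies
\[
\int_X|\vp_\eta|\,\OO^2\ge c\log(1/\eta)-C .
\]
In particular, for every $a>0$ we have $\int_Xe^{-a\vp_\eta}\OO^2\to\infty$ as
$\eta\to0$.
\item
For $\eta=0$ the equation has exactly one integrable solution. It is smooth
outside $Y$ and does not belong to $L^{\ka/(\ka-1)}$.
\end{enumerate}
\end{thm}

\begin{proof}
{\it Construction.} Let $q_\eta=(\ka ty_\eta-p_\eta)/(\ka+1)$ be the function
from \eqref{pot}. Choose an even cut-off function $\chi(t)$ equal to $1$ for
$|t|\le1$ and to $0$ for $|t|\ge2$. Put
\[
\tilde q_\eta=\chi q_\eta+(1-\chi)q_0 .
\]
Define $\tilde y_\eta,\tilde p_\eta$ from $\tilde q_\eta$ by \eqref{pot}, and set
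$\oo_\eta=\oo[\tilde y_\eta,\tilde p_\eta]$. These forms are $J_\ka$-invariant by
proposition~\ref{inv}. The pair $(\tilde y_\eta,\tilde p_\eta)$ equals
$(y_\eta,p_\eta)$ for $|t|\le1$, and it does not depend on $\eta$ for $|t|\ge2$.

Consider the inequalities
\begin{equation}\label{pos}
\tilde y_\eta'>0,\qquad \tilde p_\eta>0,\qquad (\tilde y_\eta\tilde p_\eta)'>0 .
\end{equation}
For $|t|\le1$ and $(t,\eta)\ne(0,0)$ they hold by lemmas \ref{bounds}
and~\ref{smooth}. For $1\le|t|\le3$ they hold at $\eta=0$, and the functions are
smooth in $\eta$ there. So they hold on this set for all $\eta\in[0,\eta_*]$,
with some $0<\eta_*\le1/4$. Thus for $0<\eta\le\eta_*$ the form $\oo_\eta$ is
smooth and compatible with $J_\ka$ on $Y\times[-3,3]$. The same is true of
$\oo_0$ outside $t=0$.

Apply proposition~\ref{neck} to the pair
$(y_*,p_*)=(\tilde y_{\eta_*},\tilde p_{\eta_*})$. The theorem is not affected if
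$\OO$ is multiplied by a positive constant. So we may assume that
$Y\times(-3,3)$ is an open subset of $X$ on which $\OO=\oo_{\eta_*}$.

Compatible almost complex structures are sections of a bundle with contractible
fiber. Hence there is an $\OO$-compatible $J$ on $X$ equal to $J_\ka$ on
$Y\times[-2,2]$. Extend each $\oo_\eta$ by $\OO$ outside $Y\times[-2,2]$. The
difference
\begin{equation}\label{exact}
\oo_\eta-\OO=d\bigl((\tilde y_\eta-y_*)\al_++(\tilde p_\eta-p_*)\al_-\bigr)
\end{equation}
is the differential of a 1-form supported in $Y\times[-2,2]$. So for $\eta>0$
the form $\oo_\eta$ is closed, compatible with $J$ and cohomologous to $\OO$.

Put $\sigma_\eta=\oo_\eta^2$. For $|t|\le1$ we have
$\sigma_\eta=2(s+\eta)\,dt\we\mu$, and this formula also defines $\sigma_0$ on
$Y$. Outside $Y$ the forms $\oo_\eta$ are smooth in $\eta\in[0,\eta_*]$ and
nondegenerate. Therefore the family $\sigma_\eta$ is smooth and has property~1.
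The equality $\int\sigma_\eta=\int\OO^2$ holds for $\eta>0$, and by continuity
for $\eta=0$.

\medskip
{\it Uniqueness.} Let $\oo$ be an integrable solution for $\sigma_\eta$, where
$\eta\ge0$. For $\eta'>0$ the form $\oo_{\eta'}$ is smooth and cohomologous to
$\OO$, so $\int\oo\we\oo_{\eta'}=\int\OO^2$. The integrands are nonnegative.
Letting $\eta'\to\eta$ and using Fatou's lemma, we obtain
\[
\int\oo\we\oo_\eta\le\int\OO^2=\int\sigma_\eta .
\]
At almost every point $\oo$ and $\oo_\eta$ are positive Hermitian forms with
equal determinants. By the inequality of arithmetic and geometric means,
$\oo\we\oo_\eta\ge\sigma_\eta$ there, with equality only if $\oo=\oo_\eta$. Hence
$\oo=\oo_\eta$ almost everywhere. For $\eta>0$ this is the uniqueness argument
of \cite{D}.

\medskip
{\it Property 2.} We have $y_\eta(0)=0$, and $y_\eta(t_\eta)\ge\sqrt\eta$ by
\eqref{outer}. So at some point of $(0,t_\eta)$
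\[
y_\eta'\ge\frac{\sqrt\eta}{t_\eta}=2^{-\ka}\,\eta^{-(\ka-1)/2}.
\]
By \eqref{coef}, $y_\eta'$ is a coefficient of $\oo_\eta$ in a fixed coframe.

\medskip
{\it Property 3.} Write $y=y_\eta$, $p=p_\eta$ and $\vp=\vp_\eta$. By (P),
\eqref{prod} and proposition~\ref{lap}, for $|t|\le1$ we have
\[
A\,\bar\vp'=-G+{\rm const},\qquad A=p+\ka ty,\quad G=yp_*+y_*p-2yp .
\]
The function $A$ is even and positive, and $G$ is odd. So the constant cancels
in the symmetric difference:
\begin{equation}\label{diff}
2\bar\vp(0)-\bar\vp(t)-\bar\vp(-t)=2\int_0^t\frac GA\,d\tau .
\end{equation}

Let $m>0$ be the minimum of $p_*$ on $[0,1]$. On this segment $y_*p\ge0$ and
$0\le yp/A\le y\le1$. Hence
\[
\frac GA\ge m\,\frac yA-2 .
\]
For $t_\eta\le t\le1$ inequality \eqref{outer} gives
$V/t\le t^2+\eta\le5y^2$. Therefore
\[
\frac yA=\frac{y^2}{V+\ka ty^2}\ge\frac1{(\ka+5)\,t}.
\]
Insert these bounds in \eqref{diff}. Since $\bar\vp(0)\le0$ and
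$t_\eta=(4\eta)^{\ka/2}$, we obtain
\[
-\bar\vp(t)-\bar\vp(-t)\ge c\log(1/\eta)-C\qquad\text{for }1/2\le t\le1 .
\]
As $\vp\le0$, integration over $t$ gives the estimate for $\int|\vp|\,\OO^2$. The
statement about $e^{-a\vp}$ follows from $e^{-a\vp}\ge a|\vp|$.

\medskip
{\it Property 4.} By \eqref{est} the functions $y_0$ and $p_0=V/y_0$ tend to $0$
as $t\to0$. The function $y_0$ is monotone, so $y_0'$ is integrable near $0$.
Then so is $p_0'=\ka ty_0'-y_0$. Thus $y_0$ and $p_0$ are absolutely continuous,
$\oo_0$ has integrable coefficients, and \eqref{exact} holds for $\eta=0$ in the
sense of currents. So $\oo_0$ is an integrable solution, and we have seen that
it is the only one. Finally, by \eqref{est},
\[
y_0'\ge\frac{t^{1/\ka-1}}{\sqrt2\,\ka}\qquad\text{for }0<t\le1 .
\]
Hence $(y_0')^{\ka/(\ka-1)}\ge c/t$, which is not integrable.
\end{proof}

Property~3 contradicts (K1) and the first estimate in (K2). Properties 2 and~4
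contradict (K3). For $s=t^2$ the form $\sigma_0$ has only a nondegenerate double
zero along $Y$. Since $\ka$ is arbitrary, no exponent $r>1$ gives solutions in
$L^r$ for all $J$. The second estimate in (K2) fails in the following strong
sense.

\begin{cor}
On the standard symplectic torus $T^4$ there are a compatible almost complex
structure and smooth solutions $\oo_\eta$ of {\rm(CY)}, with
$\oo_\eta^2=e^{F_\eta}\OO^2$, such that the functions $F_\eta$ are uniformly
bounded from above and
\[
\frac{\sup|\oo_\eta|}{\bigl(1+\|F_\eta\|_{C^k}\bigr)^N}\longrightarrow\infty
\quad\text{as }\eta\to0,\qquad\text{for all }k\text{ and }N .
\]
\end{cor}

\begin{proof}
Apply proposition~\ref{torus} and the theorem with $\ka=3$ and $s=e^{-1/t^2}$.
Put $L=\log(1/\eta)\ge1$, so that $\sup|\oo_\eta|\ge c\,e^L$. Outside
$\{|t|<1\}$ the functions $F_\eta$ are uniformly bounded with all derivatives.
For $|t|\le1$ the function $F_\eta$ differs by a fixed smooth function from
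\[
\log(s+\eta)=-L+\ell(L-t^{-2}),\qquad \ell(x)=\log(1+e^x).
\]
This expression lies between $-L$ and $\log2$.

For $j\ge1$ we have $|\ell^{(j)}(x)|\le C_j\min(1,e^x)$. So for $k\ge1$ the
$k$-th derivative in $t$ is at most
\[
C_k\,|t|^{-3k}\min\bigl(1,e^{L-t^{-2}}\bigr).
\]
If $t^{-2}\le2L$, this is at most $C_k(2L)^{3k/2}$. Otherwise it is at most
$C_k|t|^{-3k}e^{-1/(2t^2)}$, which is bounded. Thus $\|F_\eta\|_{C^k}$ grows at
most polynomially in $L$.
\end{proof}

\begin{rk}
The theorem restricts the form that the estimates conjectured in \cite{D} can
take. If they hold, they must depend on a lower bound for the density $e^F$.
By property~2 this dependence is not bounded by any power of $\inf e^F$ whose
exponent is independent of $J$. Whether solutions can blow up while the volume
forms converge smoothly to a positive form remains open.
\end{rk}

\end{document}
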